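\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Finitely generated subalgebras of the disk algebra and a problem of Wermer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper closed subalgebra of the disk algebra, generated by nine functions, whose maximal ideal space is the closed disk and whose Gleason distance agrees with that of the disk algebra up to a factor as close to $1$ as we wish. This answers negatively a question raised by Wermer in 1978. More generally, every interpolation problem with $n$ nodes can be solved in the subalgebra at the cost of a factor $C_n$ in the norm, where $C_n>1$ is any prescribed sequence tending to infinity. The subalgebra is not even weak-star dense in $H^\infty$, which would be impossible with bounded factors.
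\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the algebra of functions continuous on the closed unit disk $\overline\Dd$ and holomorphic inside it, with the supremum norm. All subalgebras below contain the constants. When do given functions $f_1,\dots,f_k$ generate $A$? They must separate the points of $\overline\Dd$, and their derivatives must have no common zero in $\Dd$. For smooth functions whose derivatives have no common zero on the circle either, this is enough \cite{We1,SW}.

In general there are further obstructions, and a simple example shows what they look like. Put
\[
\chi(\zeta)=\exp\frac{\zeta+1}{\zeta-1},\qquad J=\{\chi u: u\in A,\ u(1)=0\}.
\]
The closed algebra $\Cc+J$ separates points, has no critical point in $\Dd$, and has $\overline\Dd$ as its maximal ideal space. Still, it is not $A$, and two points suffice to see this: every $f$ in its unit ball satisfies
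\[
|f(z)-f(w)|\le 2\,(|\chi(z)|+|\chi(w)|),
\]
which is very small when $z$ and $w$ approach $1$ along the radius. The obstructions found by Jones \cite{Jo} and by Stessin and Thomas \cite{ST} for algebras with two generators are of the same nature. A singular inner factor forces the whole algebra to take nearly equal values at points which $A$ separates well.

It is tempting to believe that nothing else can go wrong. The \emph{Gleason distance} of a closed subalgebra $B\subset A$ is
\[
d_B(z,w)=\sup\{|f(z)-f(w)|: f\in B,\ \|f\|\le1\}.
\]
In his note on the problem of generators \cite{We2}, Wermer raised the following question.

\medskip
{\bf Problem.} {\em Suppose that the maximal ideal space of $B$ is $\overline\Dd$ and that $d_B\ge K d_A$ on $\overline\Dd\times\overline\Dd$ for some $K>0$. Is $B=A$?}
\medskip

We show that the answer is no, even for finitely generated algebras, and even if pairs of points are replaced by arbitrary finite sets.

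\vskip.4cm
{\bf Notation and statements of results}

Let $c_n(B)$ be the infimum of the constants $c$ with the following property: for every set $Z\subset\Dd$ of at most $n$ points and every $u\in A$, there is $v\in B$ with $v=u$ on $Z$ and $\|v\|\le c\|u\|$. Here is our main result.

\medskip
{\bf Theorem A.} {\em Let $C_n>1$ be any sequence tending to infinity. There is a closed subalgebra $B$ of $A$, containing $J$ and generated by nine functions, such that
\begin{enumerate}
\item the maximal ideal space of $B$ is $\overline\Dd$, and every point of the unit circle is a peak point for $B$;
\item $c_n(B)\le C_n$ for all $n$;
\item $B$ is dense in $H^p$ for $0<p<\infty$;
\item $B$ is not weak-star dense in $H^\infty$. In particular $B\ne A$.
\end{enumerate}}

\medskip
{\bf Corollary.} {\em For every $K<1$ there is a proper, finitely generated, closed subalgebra $B$ of $A$ with maximal ideal space $\overline\Dd$ such that $d_B\ge Kd_A$ on $\overline\Dd\times\overline\Dd$.}
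\medskip

The generators map $\overline\Dd$ homeomorphically onto a polynomially convex analytic disk in $\Cc^9$. Polynomials on this disk solve finite interpolation problems almost as well as holomorphic functions do, yet polynomial approximation fails.

The restrictions $C_n\to\infty$ and $K<1$ cannot be removed from these examples.

\medskip
{\bf Theorem B.} {\em Let $B$ be a closed subalgebra of $A$. Suppose that $\sup_n c_n(B)<\infty$, or that $d_B=d_A$ on $\Dd\times\Dd$. Then every function in $H^\infty$ is a bounded pointwise limit of functions in $B$. If also $B\supset J$, then $B=A$.}
\medskip

We build the algebra together with a measure which annihilates it. Each function that we introduce is divisible by a positive power of $\chi$. For this reason the error made at a finite stage involves only finitely many monomials, and it can be cancelled by adding small bumps near the point $1$. We divide this correction among a very large number of copies. A function which notices only a few of the copies can then be adjoined with a negligible new error, and an interpolation problem with few nodes requires only such functions.

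Section 2 collects five lemmas, and Section 3 proves Theorem B. In Section 4 we state the outcome of the construction, Proposition \ref{main}, and derive Theorem A and the Corollary from it. Section 5 discusses earlier work and what remains open. The construction itself occupies Section 6.

\section{Auxiliary results}

\subsection{The half-plane.}
From now on we identify the disk with the upper half-plane $\Pi$ by $z=i(1+\zeta)/(1-\zeta)$. The point $1$ becomes $\infty$ and $\chi$ becomes $e^{iz}$. Put
\[
I_0=\{f\in A:f(\infty)=0\},\qquad I_t=e^{itz}I_0\quad(t>0).
\]
These are closed ideals, $I_sI_t\subset I_{s+t}$, and $J=I_1$. The functions
\[
e_t(z)=\frac{e^{itz}}{1-itz}\in I_t
\]
have norm $1$ and tend to $1$ uniformly on bounded sets as $t\to0$. For real $y$ let $D(y,r)=\{z:\im z\ge0,\ |z-y|\le r\}$. We write $\langle f,h\rangle=\int_\Rr fh\,dx$.

The first lemma is a form of the familiar compactness of Hankel operators with continuous symbols.

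\begin{lemma}\label{net}
If $e\in I_0$, the set $\{ef: f\in A,\ \|f\|\le1\}$ is totally bounded in $I_0/I_1$.
\end{lemma}

\begin{proof}
The ideal $I_t$ consists of the functions in $C_0(\Rr)$ with spectrum in $[t,\infty)$. Let $V$ be a Schwartz function whose Fourier transform is $1$ on $[-1,1]$. Then $u-V*u\in I_1$ for $u\in I_0$. The functions $V*(ef)$ are equicontinuous on $\Rr$ and are dominated by $|V|*|e|\in C_0(\Rr)$. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

For a finite set $Z\subset\Pi$, let $m_Z$ be the sum of the harmonic measures of its points.

\begin{lemma}\label{pick}
Let $f\in A$ and let $E\subset\Rr$ be a Borel set. There is $f_1\in A$ with $f_1=f$ on $Z$ and
\[
\|f_1\|\le\sup_{\Rr\setminus E}|f|+\|f\|\,m_Z(E)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K\subset H^2(\Pi)$ be the span of the Szeg\H o kernels at the points of $Z$. By Pick's theorem, the least norm of an interpolant is attained in $A$ and equals the norm of the compression to $\mathcal K$ of multiplication by $f$. The squared moduli on $\Rr$ of the Takenaka--Malmquist orthonormal basis of $\mathcal K$ are the Poisson kernels of the points of $Z$. By Cauchy--Schwarz, $\int_E|k|^2dx\le m_Z(E)$ for each unit vector $k\in\mathcal K$. Hence $\|fk\|_2$ is at most the stated bound.
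\end{proof}

\subsection{Bounded functions on polydisks.}
Cauchy's estimate shows that if $Q$ is holomorphic and bounded by $1$ on $\Dd^m$, then
\begin{equation}\label{cauchy}
|Q(b)-Q(b')|\le\frac{\|b-b'\|_\infty}{1-s}\qquad(\|b\|_\infty,\|b'\|_\infty\le s<1).
\end{equation}
The next estimate is also independent of $m$. It quantifies the weak sequential continuity of polynomials on $c_0$, and its proof uses the averaging device of Aron and Globevnik \cite{AG}.

\begin{lemma}\label{average}
Given $s<1$, $N\ge1$ and $\eta>0$, there is an integer $M$ with the following property. Let $Q$ be holomorphic and bounded by $1$ on $\Dd^m$, and let $a,b^1,\dots,b^M\in\Cc^m$ have supremum norm at most $s$. Suppose that for each coordinate $l$ there are at most $N$ indices $\nu$ with $b^\nu_l\ne a_l$. Then
\[
\frac1M\sum_{\nu=1}^M|Q(b^\nu)-Q(a)|\le\eta .
\]
\end{lemma}

\begin{proof}
After a M\"obius change of each coordinate, $a=0$ and $\|b^\nu\|_\infty\le s'=2s/(1+s^2)<1$. The homogeneous parts $Q_q$ of $Q$ are bounded by $1$ on $\overline\Dd{}^m$, so $|Q_q(b^\nu)|\le (s')^q$.

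Fix $q\ge1$. Choose unimodular $\lambda_\nu$ with $\lambda_\nu^qQ_q(b^\nu)\ge0$, and let $\omega_\nu$ be independent and uniformly distributed on the $q$-th roots of unity. A monomial of degree $q$ in the $\omega_\nu$ has mean zero unless it is some $\omega_\nu^q$. Therefore
\[
\sum_\nu|Q_q(b^\nu)|=\mathbb E\,Q_q\Big(\sum_\nu\omega_\nu\lambda_\nu b^\nu\Big)\le N^q .
\]
The average in the statement is thus at most $\sum_{q\ge1}\min((s')^q,N^q/M)$, which tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Counting generators.}

\begin{lemma}\label{nodes}
Let $a_1,b_1,\dots,a_n,b_n$ be distinct complex numbers. The algebra of polynomials $f\in\Cc[\zeta]$ with $f(a_j)=f(b_j)$ for all $j$ is generated by the constants and three of its elements.
\end{lemma}

\begin{proof}
Let $q=\prod_j(\zeta-a_j)(\zeta-b_j)$, let $p$ be a polynomial with $p(a_j)=p(b_j)=j$, and put $\mathcal R=\Cc[p,q,\zeta q]$. Since $1,\zeta,\dots,\zeta^{2n-1}$ span $\Cc[\zeta]$ over $\Cc[q]$, we have $q^{2n}\Cc[\zeta]\subset\mathcal R$. So it suffices to match the jets of $f$ of order less than $2n$ at the given points.

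For each $j$, some polynomial in $p$ has jet $1$ at $a_j,b_j$ and jet $0$ at the other points. We may therefore treat one pair at a time. The terms of order $0$ are matched by a constant. For $k\ge1$, the element $((\zeta-b_j)q)^k$ of $\mathcal R$ vanishes to order exactly $k$ at $a_j$ and to higher order at $b_j$, and the roles of the two points can be exchanged. Induction on $k$ finishes the proof.
\end{proof}

\begin{lemma}\label{baire}
Let $B$ be a closed subalgebra of $A$. Suppose that every finite subset of $B$ can be approximated arbitrarily well by polynomials in some four elements of $B$. Then $B$ is generated by nine elements.
\end{lemma}

\begin{proof}
We use Narasimhan's theorem \cite{Na} that proper holomorphic embeddings $\Cc^4\to\Cc^9$ are dense among all holomorphic maps, for uniform convergence on compact sets.

Fix $b\in B$ and $\eps>0$. The set of $f\in B^9$ with $\operatorname{dist}(b,\Cc[f])<\eps$ is open, and we claim that it is dense. Given $f$, choose $\Phi\in B^4$ such that $\operatorname{dist}(b,\Cc[\Phi])<\eps$ and $f$ is close to $G(\Phi)$ for a polynomial map $G$. Approximate $G$ on the range of $\Phi$ by a proper embedding $G'$. By Cartan's extension theorem, $G'$ has an entire left inverse. Hence $f'=G'(\Phi)\in B^9$ is close to $f$, and the closure of $\Cc[f']$ contains $\Phi$. This proves the claim. Since $B$ is separable, Baire's theorem applies.
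\end{proof}

\section{Conditions which force density}

\begin{proof}[Proof of Theorem B]
Let $u\in H^\infty$. If the $c_n(B)$ are bounded, interpolate $u$ at the first $n$ points of a dense sequence by uniformly bounded functions in $B$. By Montel's theorem they converge to $u$.

If $d_B=d_A$, fix $z\ne w$ and take $f_n$ in the unit ball of $B$ with $|f_n(z)-f_n(w)|\to d_A(z,w)$. A subsequence converges to a function $f$ which, by the Schwarz--Pick lemma, is a conformal map onto $\Dd$. Along this subsequence the functions $(u\circ f^{-1})((1-1/n)f_n)\in B$ converge boundedly to $u$.

Suppose in addition that $B\supset I_1$, and let $\mu$ be a measure on $\Rr\cup\{\infty\}$ which annihilates $B$. By the F.\ and M.\ Riesz theorem, $\mu$ is absolutely continuous on $\Rr$. Let $b\in B\cap I_0$ and $u\in A$, and let $v_n\in B$ converge boundedly, hence weak-star, to $u$. Then $\int bu\,d\mu=\lim\int bv_n\,d\mu=0$. Thus $B\cap I_0$ is a closed ideal of $A$ containing $I_1$. By the description of closed ideals \cite{Ru}, it equals $I_t$ for some $t\in[0,1]$. Bounded pointwise limits of functions in $B$ then lie in $\Cc+e^{itz}H^\infty$, which forces $t=0$.
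\end{proof}

\section{Main results: interpolation in a proper subalgebra}

The construction proceeds in stages $g=1,2,\dots$. Stage $g$ comes with positive numbers $s_g,\eta_g,\varrho_g,T_g$, an integer $N_g$ and a finite set $Y_g\subset\Rr$. We call $f\in A$ \emph{$g$-admissible} if $\|f\|\le s_g$ and there is a constant $a$, $|a|\le s_g$, such that $|f-a|\le\eta_g$
\begin{itemize}
\item on $D(0,T_{g-1})$ (this is omitted when $g=1$), and
\item on $D(y,\varrho_g)$ for all $y\in Y_g$, with at most $N_g$ exceptions.
\end{itemize}

\begin{proposition}\label{main}
Let $1/2\le s_g<1$. There are numbers $\varrho_g>0$ and a decreasing sequence $\eta_g\in(0,1/2]$ with the following property. For every sequence of positive integers $N_g$ there exist nonempty finite sets $Y_g\subset\Rr$, numbers $T_g\ge N_g$ and a closed subalgebra $B\subset A$ such that:
\begin{enumerate}
\item[(i)] distinct points of $Y_g$ are at least $N_g\cdot\#Y_g$ apart;
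\item[(ii)] $B$ contains $I_1$, is generated by a subset of $\bigcup_{t>0}I_t$, and is also generated by nine functions;
\item[(iii)] some $h\in L^1(\Rr)$ annihilates $B$ and satisfies $\langle e^{iz/4},h\rangle\ne0$;
\item[(iv)] for each $g$-admissible $f$ there is $\widetilde f\in B\cap I_0$ with $\|\widetilde f\|\le1$ and $|\widetilde f-f|\le1/N_g$ on $D(0,N_gT_g)$.
\end{enumerate}
\end{proposition}

The proof is postponed to Section 6. We first draw the consequences.

\begin{proof}[Proof of Theorem A]
{\bf Choice of the parameters.} Fix $0<\eps<1/14$ with
\[
\frac{e^\eps}{1-14\eps}\le\min\big(2,\inf_nC_n\big),
\]
and put $\eps_g=2^{-g}\eps$. Let $\Theta_g$ map $\Dd$ conformally onto the ellipse $|w|+|1-w|<1+\eps_g$, with $\Theta_g(0)=0$ and $s_g:=\Theta_g^{-1}(1)>0$. The Schwarz lemma gives $s_g\ge1/2$. For $|\kappa|\le1$ define
\[
\Psi_g(v,\kappa,w)=(1-\Theta_g(\kappa))\,v+\frac{\Theta_g(\kappa)}{\kappa}\,w .
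\]
The maximum principle in $\kappa$ and a direct computation give
\begin{align}
|\Psi_g(v,\kappa,w)|&\le(1+\eps_g)\max(|v|,|w|),\label{psi1}\\
\Psi_g(v,\kappa,\kappa u)-u&=(1-\Theta_g(\kappa))(v-u).\label{psi2}
\end{align}

Take $\eta_g,\varrho_g$ from Proposition \ref{main}, and put $L_0=1$, $L_g=1/\eta_g$ and $\tau_g=\eps_g/L_g$. Choose strictly increasing integers $n_g\ge1$ with $C_n\ge2L_g$ for $n>n_g$. Choose $H_g$ so large that
\begin{equation}\label{H}
|1-\Theta_g(\kappa)|\le\tau_g\quad\text{if } |\kappa|\le1,\ |\kappa-s_g|\le12L_g/H_g .
\end{equation}
Finally, choose
\[
N_g\ge\max\big(n_g,\ H_{g+1},\ L_g^{\,g},\ 1/\tau_g,\ 4n_gH_g\varrho_g/\tau_g^2\big)
\]
so large that, for $|v|\le2L_g$, moving $\kappa,w\in\overline\Dd$ by at most $1/N_g$ changes $\Psi_g$ by at most $\eps_g$. Let $B$ be the resulting algebra, and write $U_0=0$, $U_g=N_gT_g$. Assertion (4) follows from (iii).

\smallskip
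{\bf Proof of (1).} The ideal $I_1$ separates the points of $\overline\Pi\cup\{\infty\}$. Let $\varphi$ be a character of $B$. If $\varphi(f)\ne0$ for some $f\in I_1$, then $u\mapsto\varphi(uf)/\varphi(f)$ extends $\varphi$ to a character of $A$, so $\varphi$ is a point evaluation. Otherwise $\varphi$ vanishes on $B\cap I_t$ for each $t>0$, since every function there has a power in $I_1$. By (ii), $\varphi$ is then evaluation at $\infty$.

The function $e_1(z-x)\in I_1$ peaks at $x\in\Rr$. For the point $\infty$, note that the constant $f=1/2$ is $g$-admissible. The function $1-2\widetilde f$ equals $1$ at $\infty$, has norm at most $3$, and is bounded by $2/N_g$ on $D(0,U_g)$. A standard criterion \cite[\S II.11]{Ga} says that a point is a peak point if there are uniformly bounded functions in the algebra, equal to $1$ there and of modulus at most $1/2$ off arbitrarily small neighborhoods. So $\infty$ is a peak point.

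\smallskip
{\bf Proof of (3).} Let $u\in A$, $\|u\|\le1$. The function $u/L_g$ is $g$-admissible, so there is $v\in B$ with
\begin{equation}\label{start}
\|v\|\le L_g,\qquad |v-u|\le\eps_g\ \text{ on }(-U_g,U_g).
\end{equation}
Since $U_g\ge L_g^{\,g}$ and $L_g\ge2$,
\[
\int_\Rr\frac{|v-u|^p}{1+x^2}\,dx\le\pi\eps_g^p+2(2L_g)^pL_g^{-g}\longrightarrow0 .
\]

\smallskip
{\bf Proof of (2).} Let $Z\subset\Pi$ have at most $n$ points and let $\|u\|\le1$. Let $g_0$ be the largest $g$ with $n_g<n$, or $g_0=0$ if there is none, and put $L=L_{g_0}$. Let $v_{g_0}$ be given by \eqref{start}, with $v_0=0$. We improve this function one stage at a time.

Let $g>g_0$. For each point of $Z$ select a nearest point of $Y_g$, and let $Y_g'$ be the set of points of $Y_g$ which were not selected. At most $n\le n_g$ points were selected. Put
\[
\omega(z)=4L_g\Big(\frac{iT_{g-1}}{z+iT_{g-1}}+\sum_{y\in Y'_g}\frac{i\varrho_g}{z-y+i\varrho_g}\Big),
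\qquad \kappa_g=\frac{s_g}{1+\omega},
\]
omitting the first fraction if $g=1$. Each fraction has nonnegative real part, and its real part is at least $1/4$ on the corresponding half-disk. Hence $\kappa_g$ and $\kappa_gu$ are $g$-admissible, with $a=0$. Define
\[
v_g=\Psi_g\big(v_{g-1},\widetilde{\kappa_g},\widetilde{\kappa_gu}\big)\in B .
\]
By \eqref{psi1}, $\|v_g\|\le e^\eps L\le2L$ for all $g$. By \eqref{psi2} and the choice of $N_g$,
\begin{equation}\label{rec}
|v_g-u|\le|1-\Theta_g(\kappa_g)|\,|v_{g-1}-u|+\eps_g\quad\text{on }(-U_g,U_g).
\end{equation}

Let $E_g$ be the union of the intervals $|x-y|<H_g\varrho_g$, $y\in Y_g'$, and put $\Delta=N_g\cdot\#Y_g$. By (i), a real $x$ is within distance less than $\Delta/2$ of at most one point of $Y_g$. So if $x\notin E_g$ and $|x|\ge U_{g-1}$, then
\[
|\kappa_g(x)-s_g|\le|\omega(x)|\le4L_g\Big(\frac1{H_g}+\frac1{H_g}+\frac{2\varrho_g}{N_g}\Big)\le\frac{12L_g}{H_g},
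\]
and \eqref{H} applies. Let $\beta_g$ be the supremum of $|v_g-u|$ on the set $(-U_g,U_g)\setminus\bigcup_{g_0<j\le g}E_j$, with $\beta_0=0$. Using \eqref{rec} separately for $|x|<U_{g-1}$ and $|x|\ge U_{g-1}$, we get
\[
\beta_g\le\max\big((1+\eps_g)\beta_{g-1},\,3L\tau_g\big)+\eps_g\le(1+\eps_g)\beta_{g-1}+4\eps_g .
\]
Together with \eqref{start}, this gives $\beta_g\le4e^\eps\eps\le8\eps$.

Every $z\in Z$ is at distance at least $\Delta/2$ from $Y_g'$, hence at least $\Delta/4$ from $E_g$. Its Poisson kernel is at most $1/(\pi|x-z|)$, so
\[
m_Z(E_g)\le n_g\cdot\#Y_g\cdot2H_g\varrho_g\cdot\frac4{\pi\Delta}\le\tau_g^2 .
\]
For large $g$, the set $E=\{|x|\ge U_g\}\cup\bigcup_{g_0<j\le g}E_j$ therefore satisfies $m_Z(E)^{1/2}\le2\eps/L$. By Lemma \ref{pick}, $u-v_g$ agrees on $Z$ with a function in $A$ of norm at most $8\eps+3L\cdot2\eps/L=14\eps$.

Repeat the argument with this function in place of $u$, and sum the resulting geometric series. We obtain an exact interpolant in $B$ of norm at most $e^\eps L/(1-14\eps)$. This is at most $C_n$, by the choice of $\eps$ if $g_0=0$, and because $2L_{g_0}\le C_n$ otherwise.
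\end{proof}

\begin{proof}[Proof of the Corollary]
We may assume $K>0$. Apply Theorem A with $C_2=1/K$. For two interior points the inequality follows from (2). A peak point is at Gleason distance $2$ from every other point, which settles the remaining cases.
\end{proof}

\section{Comparison with previous results}

The sufficient conditions of Wermer \cite{We1}, of Sibony and Wermer \cite{SW}, and of Blumenthal (see \cite[Section 7]{ST}) concern smooth generators whose derivatives do not vanish together on the circle. Dritschel, Est\'evez and Yakubovich \cite{DEY} treat generators which map boundary arcs into the circle, and they record that no necessary and sufficient condition is known, even for pairs.

Stessin and Thomas \cite{ST} give such a condition when one of two generators is a finite Blaschke product. It is expressed through a product of divided differences over the level sets of that generator, and these sets have bounded cardinality. Theorem A shows that, for general finite families, good behavior on sets of bounded cardinality does not imply density. Their criterion for density in $H^p$ is also the same for all $p\le\infty$, whereas parts (3) and (4) separate the finite exponents from $p=\infty$.

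The closest earlier examples that we know satisfy only one of Wermer's two hypotheses. The algebra $\Cc+J$ has the right maximal ideal space, but its Gleason distance degenerates. The proper Dirichlet subalgebras of $A$ which Browder and Wermer \cite{BW} obtained by welding are weak-star dense in $H^\infty$, but their maximal ideal space is not the disk.

We do not characterize the pairs which generate $A$. We have not tried to minimize the number nine, and the construction gives no smoothness of the generators. We do not know the answer to Wermer's question for algebras with two generators, or for algebras generated by functions of class $C^1$.

\section{Proof of the main proposition}

\subsection{Constants.}
Put $\sigma_g=1-2^{-g-1}$ for $g\ge0$. For $g\ge1$ choose a smooth function $\psi_g$, supported in $[-1,\sigma_g]$ and equal to $1$ on $[0,\sigma_{g-1}]$, and let
\[
k_g(z)=\frac1{2\pi}\int\psi_g(\tau)e^{-i\tau z}\,d\tau .
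\]
Then $\langle e^{i\tau z},k_g\rangle=\psi_g(\tau)$. The function $k_g$ is entire and decreases rapidly in horizontal strips. It annihilates $I_{\sigma_g}$, because $e^{i\sigma_gz}k_g(z)=O(|z|^{-2})$ in $\overline\Pi$. If $h$ is a finite linear combination of real translates of these kernels and $f\in A$, then $\langle f,h\rangle$ may be computed on any horizontal line in $\Pi$. We write $\int_g$ for the integral over $\Rr+ig$.

Fix $\varkappa\in L^1(\Rr)$ with $\int e^{i\tau x}\varkappa(x)\,dx=e^\tau$ for $0\le\tau\le1$, and set
\[
\Lambda=\|\varkappa\|_1,\qquad w_g=\frac{2^{-g-1}}{4\Lambda\|k_{g+1}\|_1},\qquad S_g=2\sum_{j\le g}\int_g|k_j| .
\]
Note that $\Lambda$, $\|k_g\|_1$ and $S_g$ are at least $1$. Choose a decreasing sequence $\eta_g\in(0,1/2]$, and then $\varrho_g$, such that
\begin{equation}\label{eta}
\frac{12S_g\eta_g}{1-s_g}\le w_g,\qquad \int_g|k_g|\,1_{\{|z|>\varrho_g\}}\le\eta_g .
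\end{equation}
These numbers do not depend on the $N_g$. Given the $N_g$, let $M_g$ be the integer which Lemma \ref{average} assigns to $s_g,N_g,\eta_g$. Fix also a dense sequence $u_2,u_3,\dots$ in the open unit ball of $I_1$.

\subsection{The induction hypothesis.}
We give the coordinates $\xi_1,\dots,\xi_m$ of $\Cc^m$ positive \emph{weights} $t_1,\dots,t_m$. The monomial $\xi^\alpha$ has weight $\sum\alpha_lt_l$, and a polynomial has weight $\tau$ if all its monomials do. Put
\[
\theta_\zeta\xi=(e^{it_1\zeta}\xi_1,\dots,e^{it_m\zeta}\xi_m).
\]
A \emph{polyhedron} is a subset of $\Dd^m$ of the form $\Omega=\{|P|<1\text{ for all }P\in\mathcal P\}$, where $\mathcal P$ is a finite set of polynomials, each having a positive weight. It is an open neighborhood of $0$ and is invariant under $\theta_\zeta$ for $\im\zeta\ge0$. In particular it is connected. For a linear functional $\rho$ on polynomials, put
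\[
\|\rho\|_\Omega=\sup\{|\rho(R)|:\ |R|\le1\text{ on }\Omega\}.
\]
Let $\Pi_g=\{\im z\ge g\}\cup\{\infty\}$. At the end of stage $g$ we shall have a tuple $F=(F_1,\dots,F_m)$ with $F_l\in I_{t_l}$, a polyhedron $\Omega$ and a function $h$ such that:
\begin{enumerate}
\item[(S1)] $F(\Pi_g)\subset\Omega$;
\item[(S2)] $h$ is a finite linear combination of real translates of $k_1,\dots,k_g$, and for each of these kernels the moduli of the coefficients add up to at most $2$;
\item[(S3)] the functional $\rho(R)=\langle R(F),h\rangle$ satisfies $\|\rho\|_\Omega\le w_g$.
\end{enumerate}
By (S2), $\rho$ vanishes on all monomials of weight at least $\sigma_g$. The functionals which vanish on all monomials of weight at least $1$ form a finite-dimensional space, and $\|\cdot\|_\Omega$ is a norm on it.

The letters $F,\Omega,h,\rho$ always denote the current objects, and $r_l=\sup_\Omega|\xi_l|$. Coordinates are never removed, their weights never change, and each later polyhedron projects into each earlier one. Along the way we record finitely many \emph{requirements} at each stage, of two kinds:
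\begin{enumerate}
\item[(R1)] $\|G(F)\|<c$, where $G$ is a polynomial, $G(0)=0$ and $|G|<c$ on $\Omega$;
\item[(R2)] $|F_l-\phi|<c$ on a half-disk $D(0,U)$, for a fixed $\phi\in A$.
\end{enumerate}
Each is true when recorded and will be kept true. Whenever a coordinate is introduced we record $\|F_l\|<1$.

The following lemma will yield finite generation. It replaces the polyhedron by finitely many disks glued at pairs of points.

\begin{lemma}\label{grid}
Let $h$ be as in {\rm(S2)}, and suppose that $F(\Pi_g)\subset\Omega$ and $\|\rho\|_\Omega<W$. There exist a finite union $\Sigma$ of disjoint closed disks in $\Cc$, the first of which is identified conformally with $\Pi_0$, distinct interior points $a_1,b_1,\dots,a_n,b_n$ of $\Sigma$, and a map $\gamma\in A(\Sigma)^m$, with the following properties.

The map $\gamma$ equals $F$ on $\Pi_0$, and $\gamma(a_j)=\gamma(b_j)$. If $\Sigma'$ is obtained from $\Sigma$ by replacing $\Pi_0$ with $\Pi_g$, then $\gamma(\Sigma')\subset\Omega$, and
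\[
|\langle f|_{\Pi_0},h\rangle|\le W\sup_{\Sigma'}|f|
\]
for every $f\in A(\Sigma)$ such that $f(a_j)=f(b_j)$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the restriction of $F$ to $\{\im z>g\}$ and of all affine maps on $\Dd$ which send $\overline\Dd$ into $\Omega$. Let $\mathcal Y$ be the set of families $f=(f_\beta)_{\beta\in\mathcal S}$, where $f_\beta$ is holomorphic and bounded by $1$ on the domain of $\beta$. It is compact in the product of the topologies of locally uniform convergence, and $\ell(f)=\int_{g+1}f_Fh$ is continuous on it.

Suppose that $f_\beta(a)=f_{\beta'}(b)$ for every coincidence $\beta(a)=\beta'(b)$. Then $f_\beta=G\circ\beta$ for a single function $G$ on $\Omega$. It is bounded by $1$ and holomorphic on affine disks, hence holomorphic. Average $G(\theta_x\xi)$ over $x\in\Rr$ against the Fej\'er kernel with Fourier transform $(1-|\tau|/k)_+$. The result $G_k$ has a finite Taylor series at $0$, so it is a polynomial. Moreover $|G_k|\le1$ and $G_k\to G$ on $\Omega$. Hence $|\ell(f)|=\lim|\rho(G_k)|<W$.

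By compactness, there are finitely many coincidences and $0<\delta<1$ such that $|\ell(f)|<W$ as soon as $|f_\beta(a)-f_{\beta'}(b)|\le\delta$ for each of them.

For each of these coincidences choose $a'$ near $a$ and $b'$ near $b$, all the chosen points being distinct. We take them so near that, for all $f\in\mathcal Y$,
\[
|f_\beta(a)-f_\beta(a')|\le\delta/4,\qquad |f_{\beta'}(b)-f_{\beta'}(b')|\le\delta/4,
\]
and that the affine map $\zeta\mapsto\beta(a')+4\zeta(\beta'(b')-\beta(a'))/\delta$ sends $\overline\Dd$ into $\Omega$. Introduce a new disk carrying this map. Pair its point $0$ with $a'$ and its point $\delta/4$ with $b'$.

Let $\Sigma$ be the disjoint union of $\Pi_0$, the closed domains of the finitely many affine maps occurring in the coincidences, and the new disks. Let $\gamma$ be the evident map. Suppose that $f\in A(\Sigma)$ respects the pairs and $|f|\le1$ on $\Sigma'$. By the Schwarz lemma, its values at $0$ and $\delta/4$ on a new disk differ by at most $\delta/2$. Completing $f$ by zeros to an element of $\mathcal Y$, we obtain $|\ell(f)|<W$.
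\end{proof}

\subsection{The four steps of stage $g$.}
Stage $1$ starts with no coordinates and $h=0$, and skips Steps 1 and 2.

\medskip
{\bf Step 1. Shrinking the polyhedron.} Replace $\Omega$ by $\theta_i\Omega$. This amounts to replacing each $P\in\mathcal P$ of weight $\tau$ by $e^\tau P$. Since $P(F)\in I_\tau$, the maximum principle for $e^{-i\tau z}P(F)$ on $\Pi_{g-1}$ shows that $F(\Pi_g)$ lies in the new polyhedron.

If $|R|\le1$ on the new polyhedron, then
\[
R^*(\xi)=\int R(\theta_{x+i}\xi)\varkappa(x)\,dx
\]
is bounded by $\Lambda$ on the old one. It has the same coefficients as $R$ in weights at most $1$, so $\rho(R)=\rho(R^*)$. Thus now $\|\rho\|_\Omega\le\Lambda w_{g-1}$.

\medskip
{\bf Step 2. Four functions which nearly generate the others.} First adjoin $u_g$ to $F$, with weight $1$, and replace $\Omega$ by $\Omega\times e^{-g}\Dd$. Condition (S1) persists because $|u_g|<e^{-g}$ on $\Pi_g$. The norm of $\rho$ is unchanged because $h$ annihilates $I_1$.

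Apply Lemma \ref{grid} with $W=2\Lambda w_{g-1}$. By Lemma \ref{nodes}, the polynomials which respect the pairs are generated by a quadruple $\iota=(\iota_0,\dots,\iota_3)$, where $\iota_0$ is a nonzero constant. We scale it so that each component has modulus less than $1/2$ on $\Sigma$. By Mergelyan's theorem and a correction at finitely many points, each $\gamma_l$ is a uniform limit on $\Sigma$ of such polynomials. Using $\iota_0$ to homogenize, we find ordinary homogeneous polynomials $P_l$ in four variables, of a common degree $d\ge1$, with
\[
|P_l(\iota)-\gamma_l|<r_l\quad\text{on }\Sigma .
\]
Adjoin to $F$ the four functions $\Phi=e_t\,\iota|_{\Pi_0}$, with a small common weight $t$, and replace $\Omega$ by
\[
\Omega'=\{(\xi,\xi')\in\Omega\times\Dd^4:\ |P_l(\xi')|<4r_l\text{ for all }l\}.
\]
This polyhedron contains $(\gamma(\zeta),\mu\iota(\zeta))$ whenever $\zeta\in\Sigma'$ and $|\mu|\le2^{1/d}$. In particular (S1) persists.

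Let $|R|\le1$ on $\Omega'$. Lemma \ref{grid}, applied to $R(\gamma,\iota)$, gives $|\langle R(F,\iota),h\rangle|\le2\Lambda w_{g-1}$. Cauchy's estimate in $\mu$ gives
\[
|R(F,\Phi)-R(F,\iota)|\le\frac{|e_t-1|}{2^{1/d}-1}\quad\text{on }\Rr+ig .
\]
So for small $t$ the new functional has norm at most $3\Lambda w_{g-1}$. Also $P_l(\Phi)=e_t^dP_l(\iota)$, and $e_t^dF_l\to F_l$ uniformly as $t\to0$. Hence for small $t$ we may record the requirements
\begin{equation}\label{encode}
\|P_l(\Phi)-F_l\|<5r_l .
\end{equation}
They are of the kind (R1), since $|P_l(\xi')-\xi_l|<5r_l$ on $\Omega'$.

\medskip
{\bf Step 3. Cancelling the error.} The monomials of weight less than $1$ span a finite-dimensional space. The absolutely convex hull of the evaluations at points of $\Omega$ is dense in its dual unit ball, and so contains the interior of that ball. Hence there are finitely many points $\xi^j\in\Omega$ and numbers $c_j$ such that, on this space,
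\[
\rho(R)=\sum_jc_jR(\xi^j),\qquad\sum_j|c_j|\le4\Lambda w_{g-1}=\frac{2^{-g}}{\|k_g\|_1}.
\]
For $g=1$, where there are no coordinates and $\rho=0$, we use instead two coefficients $c_1=1$, $c_2=-1$.

For small $\epsilon>0$ put $X_j(z)=\theta_{z+i\log(1-i\epsilon z)}\,\xi^j$. Its $l$-th component belongs to $I_{t_l}$, and its range is a compact subset of $\Omega$. For a monomial $\xi^\alpha$ of any weight $\tau$,
\[
\sum_jc_j\langle X_j^\alpha,k_g\rangle=\rho(\xi^\alpha)\,\big\langle e^{i\tau z}(1-i\epsilon z)^{-\tau},k_g\big\rangle ,
\]
both sides being zero if $\tau\ge1$. As $\epsilon\to0$ the right side tends to $\rho(\xi^\alpha)\psi_g(\tau)$. This equals $\rho(\xi^\alpha)$, since $\rho$ vanishes in weights $\tau\ge\sigma_{g-1}$. Fix $\epsilon$ so that the functional
\[
\rho_0(R)=\rho(R)-\sum_jc_j\langle R(X_j),k_g\rangle
\]
satisfies $\|\rho_0\|_\Omega<\eta_g$.

For real points $y_{j\nu}$, $1\le\nu\le M_g$, put
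\[
F'=F+\sum_{j,\nu}X_j(\cdot-y_{j\nu}),\qquad h'=h-\frac1{M_g}\sum_{j,\nu}c_jk_g(\cdot-y_{j\nu}).
\]
Then $F_l'\in I_{t_l}$, and (S2) holds for $h'$. Let the points $y_{j\nu}$ and their mutual distances tend to infinity. All the summands of $F'$ vanish at infinity, so at any given point at most one of them is not small. Consequently $F'\to F$ and $F'(\cdot+y_{j\nu})\to X_j$, boundedly and uniformly on bounded sets. Moreover, if $G$ is a polynomial with $G(0)=0$, and $S$ is $\Pi_0$ or $\Pi_g$, then
\[
\limsup\ \sup_S|G(F')|\le\max\Big(\sup_S|G(F)|,\ \max_j\|G(X_j)\|\Big).
\]
By dominated convergence, the functional $\rho'(R)=\langle R(F'),h'\rangle$ tends to $\rho_0$.

We can therefore fix the set $Y_g=\{y_{j\nu}\}$ so that (i), (S1) and all recorded requirements hold, and so that
\begin{equation}\label{small}
\|F_l'-F_l\|\le r_l,\qquad\|\rho'\|_\Omega<\eta_g .
\end{equation}
By Cauchy's estimates near the ranges of the $X_j$, we can also arrange that
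\begin{equation}\label{local}
|Q(F'(y_{j\nu}+z))-Q(X_j(z))|\le\eta_g\qquad(z\in D(0,\varrho_g))
\end{equation}
for every polynomial $Q$ bounded by $1$ on $\Omega$. When $g=1$ we take $y_{1\nu}\in8\pi\Zz$ and $y_{2\nu}\in4\pi+8\pi\Zz$, which gives
\begin{equation}\label{nonzero}
\langle e^{iz/4},h'\rangle=-2 .
\end{equation}

Replace $F$ by $F'$. Write $h_{g-1}=h$ and $h_g=h'$, and replace $h$ by $h_g$. Choose $T_g\ge N_g$ so large that $D(0,T_g)$ contains all half-disks in the definition of $g$-admissibility and
\begin{equation}\label{tail}
\int_{g+1}|h_g|\,1_{\{|z|>T_g\}}\le\eta_{g+1}.
\end{equation}

\medskip
{\bf Step 4. Adjoining the admissible functions.} Write $s=s_g$, $\eta=\eta_g$ and $\delta=\min(\eta,1/(6N_g))$. Choose $t>0$ with $|e_t-1|\le\delta$ on $D(0,N_gT_g)$. Then choose $U\ge N_gT_g$ with $|e_t|\le\delta$ outside $D(0,U)$.

By Lemma \ref{net} there are finitely many $g$-admissible functions $f_1,\dots,f_{m'}$ such that, for every $g$-admissible $f$, the function $e_tf$ is within $\delta$ of $e_tf_l+I_1$ for some $l$. Adjoin the functions $\phi_l=e_tf_l$ to $F$, with weight $t$, and replace $\Omega$ by $\Omega\times\Dd^{m'}$. Record the requirement that each new coordinate function stay within $\delta$ of $\phi_l$ on $D(0,U)$.

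It remains to verify (S3). For this computation, $F$ and $\Omega$ denote the objects obtained at the end of Step 3. Let $a=(a_1,\dots,a_{m'})$ be the vector of constants attached to the $f_l$. Then $\|\phi_l\|\le s$, and $|\phi_l-a_l|\le2\eta$ on each half-disk which is not exceptional for $f_l$.

Let $|R|\le1$ on $\Omega\times\Dd^{m'}$, and put $V=|R(F,\phi)-R(F,a)|$. By (S1), $V\le2$ on $\Rr+ig$. By \eqref{small},
\[
|\langle R(F,\phi),h_g\rangle|\le\eta+\int_gV|h_{g-1}|+\int_gV|h_g-h_{g-1}| .
\]
The first integral is zero if $g=1$. Otherwise \eqref{cauchy}, together with \eqref{tail} for the previous stage, gives
\[
\int_gV|h_{g-1}|\le\frac{2\eta}{1-s}\int_g|h_{g-1}|+2\eta .
\]

For the second integral fix $j$ and $z\in\Rr+ig$ with $|z|\le\varrho_g$. Let $b^\nu$ have $l$-th coordinate $\phi_l(y_{j\nu}+z)$ if $y_{j\nu}$ is exceptional for $f_l$, and $a_l$ otherwise. Put $Q=R(X_j(z),\cdot)$. By \eqref{cauchy} and two applications of \eqref{local},
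\[
V(y_{j\nu}+z)\le\frac{2\eta}{1-s}+2\eta+|Q(b^\nu)-Q(a)| .
\]
Each coordinate has at most $N_g$ exceptional indices. By Lemma \ref{average}, the average over $\nu$ of the last term is at most $\eta$. Since $\sum|c_j|\le2$, the second part of \eqref{eta} yields
\[
\int_gV|h_g-h_{g-1}|\le\frac{5\eta}{1-s}\cdot2\int_g|k_g|+4\eta .
\]
Adding these estimates and using (S2) and \eqref{eta}, we get
\[
|\langle R(F,\phi),h_g\rangle|\le7\eta+\frac{5\eta S_g}{1-s}\le w_g .
\]
This is (S3), and stage $g$ is complete.

\subsection{Passage to the limit.}
Step 1 multiplies $r_l$ by $e^{-t_l}$, and no step increases it. By \eqref{small}, each coordinate function $F_l$ therefore converges uniformly to some $F_l^\infty\in I_{t_l}$. The limits satisfy all recorded requirements, with weak inequalities. Let $B$ be the closed algebra they generate. Assertion (i) was arranged in Step 3.

\smallskip
{\it Proof of {\rm(ii)}.} The coordinate introduced as $u_g$ changes by at most $e^{-g}+e^{-g-1}+\cdots<2e^{-g}$. Every tail of the sequence $(u_g)$ is dense in the unit ball of $I_1$, so $I_1\subset B$.

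Let $\Phi_g\in B^4$ be the limit of the quadruple introduced in Step 2 of stage $g$. By \eqref{encode}, $\operatorname{dist}(F_l^\infty,\Cc[\Phi_g])\to0$ as $g\to\infty$, for each $l$. The functions in $B$ with this property form a closed subalgebra, which must be $B$. By Lemma \ref{baire}, $B$ is generated by nine functions.

\smallskip
{\it Proof of {\rm(iii)}.} For $g\ge2$ we have $\|h_g-h_{g-1}\|_1\le2^{-g}$. So $h_g$ converges in $L^1$ to a function $h$ with $\|h-h_1\|_1\le1/2$. By \eqref{nonzero}, $|\langle e^{iz/4},h\rangle|\ge3/2$. For a fixed polynomial $R$ in finitely many coordinates and all large $g$, (S3) gives
\[
|\langle R(F),h_g\rangle|\le w_g\sup_{\Dd^m}|R|
\]
at the end of stage $g$. Since $w_g\to0$, we conclude that $h$ annihilates $B$.

\smallskip
{\it Proof of {\rm(iv)}.} Let $f$ be $g$-admissible. In the notation of Step 4, write $e_tf=\phi_l+v+r$ with $v\in I_1$ and $\|r\|\le\delta$. Let $\phi_l^\infty$ be the limit of the coordinate introduced as $\phi_l$, and put $f^*=\phi_l^\infty+v\in B\cap I_0$.

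On $D(0,U)$ we have $|f^*-e_tf|\le2\delta$. Outside this half-disk, $|v|\le3\delta$ and $|\phi_l^\infty|\le1$. Hence $\|f^*\|\le1+3\delta$, and $|f^*-f|\le3\delta$ on $D(0,N_gT_g)$. The function $\widetilde f=f^*/(1+3\delta)$ has norm at most $1$ and is within $6\delta\le1/N_g$ of $f$ on $D(0,N_gT_g)$. This completes the proof of Proposition \ref{main}. \qed

\end{document}
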